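\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,microtype,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sharpP}{\mathord{\#}\mathsf P}
\newcommand{\ModP}[1]{\mathsf{Mod}_{#1}\mathsf P}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Rand}{\mathsf{Rand}}
\newcommand{\Bulk}{\mathsf{Bulk}}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}

\title{Layered Point Sets and Exact Counting of Pseudo-Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

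\begin{document}
\maketitle

\begin{abstract}
We prove that counting the pointed pseudo-triangulations of a planar point set in general position is $\sharpP$-complete, and that the count is hard modulo every prime. Eppstein (DCG 2020) listed the complexity of counting pseudo-triangulations as undetermined. The input is a bare point set, so a reduction cannot force or forbid any edge. We overcome this by adapting the hidden-circuit method of Liu and Meng (2026). On point sets built from concave layers, the count is an entry of a product of transfer operators. For suitable layer sizes, congruences and a one-way bound on the number of particles project each operator exactly onto a short explicit expression. An Euler-characteristic argument then turns these expressions into composable minimum and maximum gates of polynomial total size. For pseudo-triangulations that need not be pointed, we prove that counting is hard modulo $3$.
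\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{pseudo-triangle} is a simple polygon with exactly three convex vertices. A \emph{pseudo-triangulation} of a planar point set $P$ is a straight-line tiling of its convex hull by pseudo-triangles, with vertex set $P$. It is \emph{pointed} if every vertex has an incident angle larger than $\pi$. Pseudo-triangulations are a basic tool in visibility computations~\cite{PV96}. The pointed ones are the non-crossing minimally rigid frameworks used to unfold polygonal linkages~\cite{Streinu05}; see the survey~\cite{RSS08}.

Pointed pseudo-triangulations are easy to construct: any non-crossing pointed graph extends greedily to one. They can also be listed with polynomial time per output~\cite{Bereg05,BKPS06}. Their number is exponential, however, and no efficient way of computing it has been found. Eppstein~\cite{Eppstein20} proved that counting triangulations of a polygon with holes is $\sharpP$-complete. He named pseudo-triangulations among the non-crossing configurations whose counting complexity remained undetermined.

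The walls of a polygon keep the gadgets of a reduction apart. A point set has no walls. Any two of its points may be joined, and the points added to build one gadget are visible from all the others. We prove hardness in this setting by treating these long-range interactions as the transfer operators of a computation.

\subsection{Main results}

Let $\pt_0(P)$ be the number of pointed pseudo-triangulations of $P$, and $\pt_1(P)$ the number of all pseudo-triangulations. Inputs have integer coordinates, written in binary, and no three points are collinear.

\begin{theorem}\label{thm:main}
Computing $\pt_0(P)$ is $\sharpP$-complete under polynomial-time Turing reductions.
\end{theorem}

This follows from a uniform modular statement. Write $\#\varphi$ for the number of satisfying assignments of a CNF formula $\varphi$.

\begin{theorem}\label{thm:modp}
Given $\varphi$ and a prime $p$, one can construct, in time polynomial in $|\varphi|$ and $p$, a point set $P$ in general position and an integer $\varepsilon\not\equiv0\pmod p$ such that
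\[
 \pt_0(P)\equiv\varepsilon\cdot\#\varphi\pmod p.
\]
In particular, for every fixed prime $p$, deciding whether $\pt_0(P)\not\equiv0\pmod p$ is $\ModP p$-complete under many-one reductions.
\end{theorem}

Without pointedness, we obtain the corresponding result for one prime.

\begin{theorem}\label{thm:all}
Deciding whether $\pt_1(P)\not\equiv0\pmod3$ is $\ModP3$-complete under many-one reductions. Hence $\pt_1$ is not computable in polynomial time unless $\mathsf{NP}=\mathsf{RP}$.
\end{theorem}

We do not prove that $\pt_1$ is $\sharpP$-complete. Our $n$-point sets have coordinates of $O(n\log n)$ bits, and we make no claim about coordinates of polynomial magnitude or about approximate counting.

\subsection{Impact on exact counting and enumeration}

Table~\ref{tab:history} places the theorems among earlier results. The hardness results in the table concern triangulations, and their inputs specify which edges are allowed. Our inputs consist of points alone.

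\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}p{.37\linewidth}p{.59\linewidth}@{}}
\toprule
\textbf{Work} & \textbf{Progress}\\
\midrule
\multicolumn{2}{@{}l}{\emph{Prior results on pseudo-triangulations}}\\
Bereg~\cite{Bereg05}; Br\"onnimann et al.~\cite{BKPS06} & Enumeration of pointed pseudo-triangulations in polynomial time per output.\\
Aichholzer et al.~\cite{AOSS08} & Counts for special point sets, including single and double chains.\\
Alvarez--Bringmann--Ray~\cite{ABR13} & A sweep-line counting algorithm, exponential in the worst case.\\
\midrule
\multicolumn{2}{@{}l}{\emph{Prior hardness results for constrained triangulations}}\\
Alvarez et al.~\cite{ABCR15} & Parameterized hardness when the allowed edges are prescribed.\\
Eppstein~\cite{Eppstein20} & $\sharpP$-completeness for polygons with holes.\\
\midrule
\textbf{This work} & $\pt_0$ is $\sharpP$-complete and hard modulo every prime; $\pt_1$ is hard modulo $3$.\\
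\bottomrule
\end{tabular}
\caption{Counting pseudo-triangulations, and the closest hardness results.}
\label{tab:history}
\end{table}

Rote, Santos, and Streinu~\cite{RSS03} associate with $P$ a simple polytope whose vertices are the pointed pseudo-triangulations of $P$. Theorem~\ref{thm:main} therefore has the following reading.

\begin{corollary}
Given $P$, counting the vertices of its polytope of pointed pseudo-triangulations is $\sharpP$-complete under polynomial-time Turing reductions.
\end{corollary}

\subsection{A circuit-based approach to geometric counting}

Our starting point is the proof by Liu and Meng~\cite{LM26} that counting perfect matchings is hard on monotone, unit interval, and chordal permutation graphs. They write the count as a product of nonlocal transfer operators acting on sets of particles. They combine a one-way flow of particles with a filter that kills underfilled states, and so obtain an exact projection on which gates compose. Unwanted edges are canceled by auxiliary probes whose size is formally set to $-1$. We take this plan from their work, but none of their lemmas is used.

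We arrange points in concave layers at rapidly increasing heights. A particle is a point that can still receive an edge from above. Each layer deletes some of the nearest particles on its two sides and creates new ones, according to a generating function that we compute exactly (Section~\ref{sec:transfer}).

In~\cite{LM26}, repeating a transfer gives a polynomial in the number of repetitions, which can be interpolated. Here every added point can add a particle, and that polynomiality is lost. We work modulo a prime instead. When the size of a layer is slightly more than half a prime power, every transition that creates too many particles has weight zero. A final layer acts as a filter that kills all states with fewer than the maximum number of particles. Together these two facts replace every operator by its leading part (Section~\ref{sec:projection}).

A second difficulty is size. A leading operator always leaves surplus particles behind, and these must be moved away before two signals can meet. Moving them deterministically would multiply their number by a factor greater than one at every gate. Large layers move many particles at little cost, but they move an uncontrolled number. We show that, modulo $p$, such a layer behaves as if it always moved the largest possible number. The reason is that the count reduces to an Euler characteristic, and a closed interval has the same Euler characteristic as a point (Section~\ref{sec:walls}). The resulting operations evaluate planar networks of minima and maxima. Cancellation modulo $p$ supplies negation, and hence arbitrary Boolean circuits (Section~\ref{sec:programs}).

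\subsection{Further context}

Sweeping with monotone paths underlies the triangulation-counting algorithm of Alvarez and Seidel~\cite{AS13}. Marx and Miltzow~\cite{MM16} count triangulations and several other plane structures in time $n^{O(\sqrt n)}$. Our rapidly increasing heights follow the stretched point sets of Bukh, Matou\v sek, and Nivasch~\cite{BMN11}. A single concave layer seen from above is the single chain of~\cite{AOSS08}; Lemma~\ref{lem:layer} adds its interaction with the points below.

Choosing gadget sizes according to a prime and recovering the answer by Chinese remaindering is the technique used for linear extensions by Brightwell and Winkler~\cite{BW91} and by Dittmer and Pak~\cite{DP20}. The vanishing in Section~\ref{sec:projection} extends the runs of Catalan numbers divisible by $p$ studied by Alter and Kubota~\cite{AK73}. Lemma~\ref{lem:collapse} uses a modular form of the classical fact that the constant term of an Ehrhart polynomial is an Euler characteristic~\cite{BR15}.

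\subsection{Organization}

Section~\ref{sec:prelims} states the background that we use. Sections~\ref{sec:transfer} and~\ref{sec:projection} compute the transfer operators and their leading parts. Sections~\ref{sec:walls} and~\ref{sec:programs} build a computation from them, and Section~\ref{sec:reduction} deduces Theorems~\ref{thm:main} and~\ref{thm:modp}. Section~\ref{sec:all} proves Theorem~\ref{thm:all}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Plane graphs and pseudo-triangulations}

Let $P$ consist of $n\ge3$ points in general position. A \emph{plane graph} on $P$ is a set $T$ of pairwise non-crossing segments with endpoints in $P$. A vertex is \emph{non-pointed} if it lies inside a triangle formed by three of its neighbors, and \emph{pointed} otherwise. Let $\nu(T)$ be the number of non-pointed vertices.

We use two standard facts~\cite[Section~2]{RSS08}. Every pseudo-triangulation $T$ has $2n-3+\nu(T)$ edges. Every plane graph extends to a pseudo-triangulation with the same pointed vertices. Thus every plane graph satisfies
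\begin{equation}\label{eq:edges}
 |T|\le 2n-3+\nu(T),\qquad\text{with equality if and only if $T$ is a pseudo-triangulation.}
\end{equation}
For $w\in\{0,1\}$ we have $\pt_w(P)=\sum_T w^{\nu(T)}$, summed over pseudo-triangulations, with $0^0=1$.

\subsection{Counting complexity and the source problem}

Every function in $\sharpP$ reduces parsimoniously to $\varphi\mapsto\#\varphi$~\cite[Chapter~17]{AB09}. The class $\ModP p$ consists of the languages $\{x:f(x)\not\equiv0\pmod p\}$ with $f\in\sharpP$. Both $\pt_0$ and $\pt_1$ belong to $\sharpP$, since an edge set can be tested against~\eqref{eq:edges} in polynomial time.

\subsection{Coefficient identities}

We write $[z^t]f$ for the coefficient of $z^t$ in $f$. If the power series $u=u(X)$ satisfies $u=X(1+u)^2$, Lagrange inversion~\cite{Gessel16} gives
\begin{equation}\label{eq:lagrange}
 [X^t]f(u)=[z^t]\,f(z)(1-z)(1+z)^{2t-1}.
\end{equation}
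If $q$ is a power of a prime $p$, then $(x+y)^q\equiv x^q+y^q\pmod p$ for commuting $x,y$. In particular,
\begin{equation}\label{eq:binom}
 \binom{q-1}{d}\equiv(-1)^d\pmod p\qquad(0\le d<q).
\end{equation}

\section{Layered point sets and transfer operators}\label{sec:transfer}

\subsection{The order type}

A \emph{layout} is a sequence of positive integers $t_1,\dots,t_m$ together with a left-to-right order on $\{1,\dots,m\}$. Put $n=2+\sum_k t_k$. Layer $0$ consists of two \emph{sentinels}, with abscissas $0$ and $n-1$. Divide the abscissas $1,\dots,n-2$ into intervals of sizes $t_k$, arranged in the given order, and assign the interval of size $t_k$ to layer $k$. The point of layer $k$ with abscissa $x$ is
\[
 (x,\ n^{3k}-x^2).
\]
Its \emph{level} is $k$. We write $u<u'$ when $u$ is to the left of $u'$.

\begin{lemma}\label{lem:orient}
The point set is in general position. The middle one of three points lies above the segment joining the other two if and only if its level is at least both of their levels.
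\end{lemma}

\begin{proof}
Let the abscissas be $x_1<x_2<x_3$ and the levels $k_1,k_2,k_3$. Put $\lambda=(x_3-x_2)/(x_3-x_1)$. The height of the middle point above the segment is
\[
 n^{3k_2}-\lambda n^{3k_1}-(1-\lambda)n^{3k_3}+(x_2-x_1)(x_3-x_2).
\]
This is positive if $k_2\ge k_1,k_3$. Otherwise, since $\lambda$ and $1-\lambda$ exceed $1/n$, it is less than $n^{3k_2}(1-n^2)+(n-1)^2<0$.
\end{proof}

The \emph{level} of an edge is the larger level of its endpoints. An edge $uu'$ \emph{covers} a point $y$ if $u<y<u'$ and the edge has larger level than $y$. By Lemma~\ref{lem:orient}, this means that it passes above $y$. A neighbor of $y$ is \emph{higher} if its level exceeds that of $y$. Every other neighbor is a \emph{left} or \emph{right} neighbor, according to its position. A vertex is \emph{two-sided} if it has both a left and a right neighbor.

\begin{lemma}\label{lem:geometry}
The following hold for graphs on a layered point set, and for $k\ge1$.
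\begin{enumerate}[label=(\roman*)]
\item A vertex is non-pointed if and only if it is two-sided and has a higher neighbor.
\item An edge of level $k$ crosses an edge $e$ of smaller level if and only if $e$ covers one of its endpoints.
\item Two edges of level $k$ cross if and only if their endpoints alternate in the following cyclic order: layer $k$ from left to right, then all points of smaller level from right to left.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $y$ lies inside a triangle exactly when one side passes below it and another passes above it. The ends of a side passing below are a left and a right neighbor. Given such a side, a second side passes above $y$ exactly when the third vertex is higher. This proves (i).

Consider a triple with at least one point in layer $k$ and none in a later layer. We claim that it is clockwise when listed in the cyclic order of (iii). No lower point lies between two points of layer $k$. So if the triple has at least two points in layer $k$, its middle point is one of them and lies above the segment joining the others. If it has one such point, the middle point lies above that segment exactly when it is this point. In each case the claim follows. Among the four endpoints of two vertex-disjoint edges of level $k$, every triple meets layer $k$. Their orientations are thus those of points in convex position, proving (iii).

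For (ii), let $e=uu'$ with $u<u'$. By the claim, layer $k$ lies above the line of $e$, so an edge within layer $k$ does not cross $e$. Let $y$ belong to layer $k$, and let $u''\notin\{u,u'\}$ have smaller level. By the claim, the line $yu''$ separates $u$ from $u'$ exactly when $u<u''<u'$. In that case the segments cross exactly when $u''$ lies below $e$.
\end{proof}

\subsection{The generating function of one layer}

Place points in convex position in the cyclic order
\[
 y_1,\dots,y_t,\ u'_J,\dots,u'_0,\ u_0,\dots,u_I.
\]
A \emph{local graph} is a set of non-crossing chords, each with at least one endpoint among the $y$'s. The left neighbors of $y_\alpha$ are its neighbors among $y_1,\dots,y_{\alpha-1},u_0,\dots,u_I$, and the others are its right neighbors. Let $e$ be the number of chords and $\sigma$ the number of two-sided $y$'s. Let $i$ and $j$ be the largest indices for which $u_i$ and $u'_j$ are used, taking $0$ if there is none. Put
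\[
 f=e-\sigma-i-j,
\]
and call the graph \emph{tight} if $f=t$. For indeterminates $c,\ell,r$, set
\[
 a=1+wc,\qquad b=a+c,\qquad
 G_t=\sum_{\text{tight graphs}}c^{\,t-\sigma}a^{\sigma}\ell^ir^j.
\]
The coefficient of $\ell^ir^j$ is the same for all $I\ge i$ and $J\ge j$, so we regard $G_t$ as a power series in $\ell$ and $r$.

\begin{lemma}\label{lem:layer}
Every local graph has $f\le t$. Moreover,
\begin{equation}\label{eq:layer}
 G_t=[z^t]\ \frac{(1-bz)(1+bz)^{2t+1}}{(1-\ell-b\ell z)(1-r-brz)}
 \left(\frac{1-\ell-r}{1+az}+\ell r\right).
\end{equation}
\end{lemma}

\begin{proof}
Take a local graph maximizing $f$. No chord can be added to it without causing a crossing, increasing $i$ or $j$, or creating a new two-sided vertex. Let $y_\alpha$ be the last $y$ adjacent to some $u$, with $\alpha=0$ if none exists. Let $y_\beta$ be the first $y$ adjacent to some $u'$, with $\beta=t+1$ if none exists. Since chords do not cross, $\alpha\le\beta$.

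Suppose $\alpha\ge1$, and let $s$ be the largest index with $y_\alpha$ adjacent to $u_s$. Because of this chord, the points $y_1,\dots,y_{\alpha-1}$ have neighbors only among $y_1,\dots,y_\alpha,u_s,\dots,u_I$. The chords $y_\alpha u_0,\dots,y_\alpha u_s$ therefore cross nothing, and by maximality all are present. The symmetric statements hold for $y_\beta$.

Now suppose $\alpha<\beta$. If $\alpha\ge1$ and $y_\alpha$ had a right neighbor, it would already be two-sided, and we could add the non-crossing chord $y_\alpha u'_0$. So $y_\alpha$ has no right neighbor, and symmetrically $y_\beta$ has no left neighbor. If $\beta>\alpha+1$, then $y_{\alpha+1}$ has no left neighbor, and we could add the non-crossing chord $y_{\alpha+1}u'_0$. Hence $\beta=\alpha+1$.

The graph thus consists of a left part and a right part. The left part is empty if $\alpha=0$. Otherwise it consists of the fan $y_\alpha u_0,\dots,y_\alpha u_s$ and a smaller local graph on $y_1,\dots,y_{\alpha-1}$. In that smaller graph, $u_s,u_{s+1},\dots$ play the role of the $u$'s, and $y_\alpha$ is the only $u'$. Either the two fans share a two-sided apex, or their apices are distinct and not two-sided. In both cases $f$ equals the number of apices plus the values of $f$ on the smaller graphs. By induction on $t$, we get $f\le t$, with equality exactly when the smaller graphs are tight. Conversely, every such assembly of tight graphs is tight, and the decomposition is unique.

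Put $G(\ell,r)=\sum_{t\ge0}G_tx^t$ and $F(\ell)=G(\ell,0)/(1-\ell)$, where the denominator accounts for $s$. The decomposition gives
\begin{equation}\label{eq:functional}
 G(\ell,r)=axF(\ell)F(r)+\bigl(1+cxF(\ell)\bigr)\bigl(1+cxF(r)\bigr).
\end{equation}
Let $A=F(0)$, $Y=1+cxA$, and $\theta=A/Y$, so that $Y=1/(1-cx\theta)$. Setting $r=0$ in~\eqref{eq:functional} yields
\[
 F(\ell)\,(1-axA-cxY-\ell)=Y.
\]
At $\ell=0$ this says $1-axA-cxY=1/\theta$. Hence $F(\ell)=A/(1-\theta\ell)$. Dividing the same equality by $Y$ gives $1-bx\theta=1/\theta$. Therefore $u=\theta-1$ satisfies $u=bx(1+u)^2$, and
\[
 A=\frac{\theta}{1-cx\theta}=\frac{\theta^2}{1+au/b}.
\]
Substitute into~\eqref{eq:functional}, using $A=axA^2+Y^2$ and $\theta Y=A$:
\[
 G(\ell,r)=\frac{axA^2+(Y-\theta\ell)(Y-\theta r)}{(1-\theta\ell)(1-\theta r)}
 =\frac{\theta^2}{(1-\theta\ell)(1-\theta r)}\left(\frac{1-\ell-r}{1+au/b}+\ell r\right).
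\]
Applying~\eqref{eq:lagrange} with $X=bx$, and then replacing $z$ by $bz$, gives~\eqref{eq:layer}.
\end{proof}

The first cases are
\begin{equation}\label{eq:small}
 G_1=\frac c{1-\ell}+\frac c{1-r}+\frac a{(1-\ell)(1-r)},\qquad
 G_2\big|_{\ell=r=0}=2b(a+2c)+c^2.
\end{equation}

\subsection{Reading a pseudo-triangulation one layer at a time}

A \emph{state} is a finite multiset of \emph{particles}, each located at one of the layers $1,\dots,m$. At layer $k$, the monomial $c^h\ell^ir^j$ acts as follows. It deletes the $i$ nearest particles to the left of the layer and the $j$ nearest to the right, and then creates $h$ particles at the layer. If there are too few particles to delete, the result is zero. We extend this action linearly and apply operators from left to right.

\begin{proposition}\label{prop:transfer}
For the point set $P$ of a layout, $\pt_w(P)$ is the coefficient of the empty state in $\varnothing\cdot G_{t_1}\cdots G_{t_m}$, where $G_{t_k}$ acts at layer $k$.
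\end{proposition}

\begin{proof}
Consider pairs $(T,Z)$, where $T$ is a plane graph on $P$ and $Z$ is a set of two-sided vertices containing all non-pointed vertices. By~\eqref{eq:edges} and Lemma~\ref{lem:geometry}(i), $\pt_w(P)$ is the sum of $w^{|Z|}$ over the pairs with $|T|=2n-3+|Z|$.

At stage $k$, choose the edges of level $k$ and the part of $Z$ in layer $k$. Call a point already processed \emph{open} if no edge chosen so far covers it, and it either belongs to $Z$ or is not two-sided. The sentinels are always open. The other open points are the particles.

List the open points to the left of layer $k$ as $u_0,u_1,\dots$ and those to the right as $u'_0,u'_1,\dots$, nearest first. By Lemma~\ref{lem:geometry}, the permitted sets of level-$k$ edges are exactly the local graphs on these points and layer $k$. A local graph with parameters $e,\sigma,i,j$ covers precisely $u_0,\dots,u_{i-1}$ and $u'_0,\dots,u'_{j-1}$ among the open points. In the new layer, a vertex that is not two-sided is open. A two-sided vertex is open exactly when it is put in $Z$. These choices have total weight $c^{\,t_k-\sigma}(1+wc)^\sigma$, where $c$ marks new particles.

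The quantity
\[
 \#\text{edges}+\#\text{particles}-|Z|
\]
is at most $1$ after stage $0$, and stage $k$ increases it by $f+t_k\le2t_k$. So it ends at most $2n-3$. Consequently $|T|=2n-3+|Z|$ holds exactly when the sentinels are joined, every local graph is tight, and no particle remains. The weighted sum over these choices is the stated coefficient.
\end{proof}

\section{One-way flow and a projection modulo $p$}\label{sec:projection}

Give $c$ degree $1$, and give $\ell$ and $r$ degree $-1$. The degree of a monomial is then the change it makes in the number of particles. Fix a prime $p$. We say that a layer of size $t$ has \emph{leading operator} $T$ if $T$ is homogeneous, of degree $d$ say, and
\[
 G_t\equiv\varepsilon T+(\text{terms of degree less than }d)\pmod p
\]
for some scalar $\varepsilon\not\equiv0$.

\subsection{Layers with small leading operators}

\begin{lemma}\label{lem:leading}
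Let $w=0$ and $\kappa\ge0$, and let $q\ge2\kappa+3$ be a power of $p$. Put $d=q-2-2\kappa$. A layer of size $q-2-\kappa$ has the leading operator
\begin{equation}\label{eq:leading}
 T_{\kappa,d}=c^d\sum_{i+j\le\kappa}(-1)^{\kappa-i-j}(c\ell)^i(cr)^j,
\end{equation}
with scalar $-1$.
\end{lemma}

\begin{proof}
Here $a=1$ and $b=1+c$. The size $t$ satisfies $t<q$ and $2t+1=q+d-1$. Since $(1+bz)^q\equiv1+b^qz^q$, we may replace $(1+bz)^{2t+1}$ by $(1+bz)^{d-1}$ in~\eqref{eq:layer}. Give $z$ degree $0$. The numerator $(1-bz)(1+bz)^{d-1}$ has degree $d$ and top part $-c^dz^d$. The remaining factors have degree $0$, and their product has top part
\[
 \frac1{(1+z)(1-c\ell z)(1-crz)}.
\]
Extracting the coefficient of $z^{t-d}=z^\kappa$ gives~\eqref{eq:leading}.
\end{proof}

For example, when $w=0$ we have $G_3|_{\ell=r=0}=14c^3+28c^2+20c+5$. Modulo $7$ this is $-c+5$, as the case $q=7$, $\kappa=2$ predicts.

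We call $\kappa$ the \emph{reach} of the layer. Layers that only create particles will be called \emph{pads}. For odd $p$, a single point is a pad: its leading operator is $c$, by~\eqref{eq:small}. For $p=2$, the case $q=4$, $\kappa=0$ gives a pad with leading operator $c^2$. All degrees $d$ in Lemma~\ref{lem:leading} are even when $p=2$.

\subsection{The final filter}

\begin{proposition}\label{prop:projection}
Let $w\in\{0,1\}$. Suppose the layers of a layout have leading operators $T_k$, with degrees $d_k\ge0$ and scalars $\varepsilon_k$. Let $D=\sum_kd_k$, and let $\Sigma$ be the sum of all coefficients of $\varnothing\cdot T_1\cdots T_m$. Let $q$ be the least power of $p$ with $q\ge2D+2$. Append a last layer of size $q-1-D$, to the right of layers $1,\dots,m$. The resulting point set satisfies
\[
 \pt_w(P)\equiv-\varepsilon_1\cdots\varepsilon_m\,\Sigma\pmod p.
\]
\end{proposition}

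\begin{proof}
Modulo $p$, layer $k$ adds at most $d_k$ particles, so a loss relative to this maximum is never recovered. Before the last layer, every state with nonzero coefficient therefore has at most $D$ particles. The part with exactly $D$ particles is $\varepsilon_1\cdots\varepsilon_m\,\varnothing\cdot T_1\cdots T_m$.

Let $t=q-1-D$. The last layer sends a state with $s$ particles to the empty state with weight $[c^0\ell^sr^0]G_t$. Putting $c=r=0$ in~\eqref{eq:layer}, this weight is
\[
 [z^t]\,(1-z)(1+z)^{2t}R_s(z),\qquad R_0=1,\quad R_s=z(1+z)^{s-1}\ \ (s\ge1).
\]
Since $t<q\le2t$, we may replace the exponent $2t$ by $2t-q$ modulo $p$. The resulting polynomial has degree $t-D+s$ and leading coefficient $-1$. Hence the weight is $0$ for $s<D$ and $-1$ for $s=D$. Apply Proposition~\ref{prop:transfer}.
\end{proof}

It remains to choose leading operators for which $\Sigma$ is hard to compute. Until Section~\ref{sec:all} we take $w=0$.

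\section{Operations on particle counts}\label{sec:walls}

\subsection{Walls}

We build a layout one layer at a time, keeping some auxiliary markers, called \emph{walls}, in its left-to-right order. Walls are bookkeeping devices and contribute no points. Every new layer or wall is placed immediately next to an existing wall, and a wall may be removed at any time. The regions into which the walls divide the line are \emph{bins}. We begin with one wall and a \emph{reservoir} of pads to its right. Everything added later lies to the left of the reservoir. The reservoir holds at least as many particles as the sum of the reaches of all later layers, so no deletion on the right ever fails.

Let $H_k$ be the number of particles to the left of wall $k$. Define operators on the vector $H$ by
\begin{align*}
 \mathsf I_k&:\ H_{k'}\gets H_{k'}+1\quad(k'\ge k),&
 \mathsf M_k&:\ H_{k'}\gets\max(H_{k'},H_k+1)\quad(k'\ge k),\\
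 \mathsf I'_k&:\ H_{k'}\gets H_{k'}+1\quad(k'>k),&
 \mathsf M'_k&:\ H_{k'}\gets\min(H_{k'},H_k-1)\quad(k'\le k).
\end{align*}
The operator $\mathsf M'_k$ gives zero when $H_k=0$. Thus $\mathsf I_k$ creates a particle just left of the wall, and $\mathsf M_k$ moves the nearest particle on the right across it. The primed operators are their mirror images. Note that $\mathsf I_k$ commutes with $\mathsf M_k$, and $\mathsf I'_k$ with $\mathsf M'_k$.

Place a layer of reach $\kappa$ immediately left of wall $k$, and suppose that its bin contains at least $\kappa$ particles. The term $c^d(c\ell)^i(cr)^j$ then acts on $H$ as $\mathsf I_k^d\mathsf M_k^j$, because the $i$ particles deleted on the left are replaced in the same bin. The alternating sum over $i$ in~\eqref{eq:leading} is $1$ when $\kappa-j$ is even and $0$ otherwise. Hence
\begin{equation}\label{eq:window}
 T_{\kappa,d}\quad\text{acts as}\quad
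 \mathsf I_k^d\sum_{\substack{0\le j\le\kappa\\ j\equiv\kappa\ (\mathrm{mod}\ 2)}}\mathsf M_k^j.
\end{equation}
This action never decreases the number of particles in the layer's bin, so it can be repeated. For a layer immediately right of the wall, the same holds with $\mathsf I'_k$ and $\mathsf M'_k$.

\subsection{Scripts}

Fix an integer $K\ge p$ of the form $K=\lfloor(p^\gamma-1)/4\rfloor$, and put $\Omega=4p^2$. We describe rescaled operations on a weakly increasing vector $h$ of nonnegative reals.

An \emph{insertion} of $g$ on the left of wall $k$ adds $g$ to $h_{k'}$ for all $k'\ge k$. An insertion on the right does so for all $k'>k$. A \emph{right pull} at $k$ by $j$ sets $h_{k'}\gets\max(h_{k'},h_k+j)$ for $k'\ge k$. A \emph{left pull} at $k$ by $j$ rejects the run if $h_k<j$, and otherwise sets $h_{k'}\gets\min(h_{k'},h_k-j)$ for $k'\le k$.

\begin{definition}
A \emph{script} starts from $h=(0)$ and performs steps of the following kinds, where $g$ is a nonnegative integer.
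\begin{enumerate}[label=(\alph*)]
\item Duplicate or delete a coordinate, or make an insertion of $g$.
\item $\Left(k,g)$: a left pull by $g$, and an insertion of $K+g\Omega$ on the right of wall $k$.
\item $\Rand(k,s)$, with $1\le s\le2p-2$: a right pull by an amount chosen from $\{0,\dots,s\}$, and an insertion of $K+\Omega$ on the left of wall $k$.
\item $\Bulk(k,g)$: a sequence of $g$ right pulls, each by an amount chosen from $[0,K]$, and an insertion of $K+2g$ on the left of wall $k$. We call these pulls \emph{bulk pulls}.
\end{enumerate}
The \emph{size} of a script is its number of steps plus the sum of its parameters $g$. Its \emph{$Q$-value} is the number of non-rejected runs in which all bulk amounts are multiples of $1/Q$. Its \emph{ideal value} is the number of non-rejected runs in which all bulk amounts equal $K$.
\end{definition}

\begin{lemma}\label{lem:realize}
Given a script and a power $Q\ge3$ of $p$, one can construct a layout for which the sum $\Sigma$ of Proposition~\ref{prop:projection} is congruent modulo $p$ to the $Q$-value. The construction time and the number of points are polynomial in $K$, $Q$, $p$, and the size of the script.
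\end{lemma}

\begin{proof}
Let one unit be $2Q$ particles, so that $h=H/(2Q)$. Steps of kind (a) are realized by adding or removing walls and by pads. Each other step begins with $K$ units of pads on the side of its insertion. All reaches below are at most $2KQ$, so~\eqref{eq:window} applies throughout the step.

For $\Left(k,g)$, place $2Qg$ layers of reach $1$ on the right of the wall, with $q$ the least power of $p$ that is at least $5$. They act as $(\mathsf I'_k)^{2Qgd}(\mathsf M'_k)^{2Qg}$, where $d<5p\le\Omega$.

For $\Rand(k,s)$, place $Q$ layers of reach $2s$ on the left, with $q$ the least power of $p$ that is at least $4s+3$. Then $d<8p^2=2\Omega$. By commutativity, the layers act as
\[
 \Bigl(\mathsf I_k^d\sum_{j=0}^s\mathsf M_k^{2j}\Bigr)^Q
 \equiv\mathsf I_k^{dQ}\sum_{j=0}^s\mathsf M_k^{2Qj}\pmod p.
\]

For each bulk pull, place one layer of reach $2KQ$ on the left, with $q=p^\gamma Q$. We have $1\le p^\gamma-4K\le4$, so $d=(p^\gamma-4K)Q-2$ lies between $1$ and $4Q$. The layer acts as $\mathsf I_k^d\sum_{j=0}^{KQ}\mathsf M_k^{2j}$. Its terms are the right pulls by $j/Q$ units.

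In each case the layers insert no more than the step prescribes, and we supply the difference by pads. The difference is even when $p=2$. Every run now has weight $1$, and rejection corresponds to a failed deletion on the left. The bounds on size follow from the stated choices of $q$.
\end{proof}

\subsection{Collapsing the bulk choices}

\begin{lemma}\label{lem:collapse}
Suppose a script has $N$ bulk pulls, and let $Q>N$ be a power of $p$. Its $Q$-value is congruent modulo $p$ to its ideal value.
\end{lemma}

\begin{proof}
Fix the choices in all $\Rand$ steps. Describe the $i$th bulk pull, made at wall $k$, by the new value $\omega_i\in[h_k,h_k+K]$ of that coordinate. For $0\le s\le N$, let $A_s\subseteq\mathbb R^s$ consist of the admissible choices $(\omega_1,\dots,\omega_s)$ for which the run is not rejected when all later bulk amounts equal $K$. Let $n_s$ be the number of points of $A_s$ in $(Q^{-1}\mathbb Z)^s$. The fixed choices contribute $n_N$ to the $Q$-value and $n_0\in\{0,1\}$ to the ideal value. It suffices to show that $n_s\equiv n_{s-1}\pmod p$.

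Put $\omega_0=0$. Every coordinate occurring in a run is obtained by taking minima and maxima of integer translates of the $\omega_i$. Thus $A_s$ is a finite union of relatively open cells of the arrangement of hyperplanes $\omega_i-\omega_{i'}\in\mathbb Z$, where $0\le i<i'\le s$. A cell is specified by the integer parts of the $\omega_i$ and the weak order of their fractional parts, including that of $\omega_0$. Its dimension $\delta$ is the number of distinct nonzero fractional parts. By~\eqref{eq:binom}, it contains
\[
 \binom{Q-1}{\delta}\equiv(-1)^\delta\pmod p
\]
points of $(Q^{-1}\mathbb Z)^s$.

Now fix $\omega_1,\dots,\omega_{s-1}$. With later bulk amounts equal to $K$, every later coordinate is a continuous nondecreasing function of $\omega_s$. Every rejection test requires a coordinate to be at least a constant. So the fiber of $A_s$ is either empty or a compact interval containing the largest admissible value of $\omega_s$. It is nonempty exactly when $(\omega_1,\dots,\omega_{s-1})\in A_{s-1}$.

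Take a cell of $A_{s-1}$, of dimension $\delta$, and a point in it. The cells of $A_s$ above this cell correspond bijectively to the pieces into which they divide the fiber over that point. These pieces alternate between points, belonging to cells of dimension $\delta$, and open intervals, belonging to cells of dimension $\delta+1$. A compact interval has one more piece of the first kind than of the second. Together these cells therefore contribute $(-1)^\delta$ modulo $p$, as does the cell below them. Summing over the cells of $A_{s-1}$ completes the proof.
\end{proof}

\section{Min--max programs}\label{sec:programs}

A \emph{program} acts on a list of integers, initially $(0)$. An instruction does one of the following:
\begin{enumerate}[label=(\roman*)]
\item duplicates an entry, or adds $1$ or $-1$ to an entry;
\item replaces two adjacent entries by their maximum, or by their minimum;
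\item adds to an entry an integer chosen from $\{0,\dots,s\}$, where $1\le s\le2p-2$.
\end{enumerate}
The program $\Pi$ must end with a single entry. Its value $\val(\Pi)$ is the number of choice sequences for which that entry is at least $1$.

\subsection{Boolean gates from cancellation}

\begin{lemma}\label{lem:boolean}
Given $\varphi$ and $p$, one can construct in time polynomial in $|\varphi|$ and $p$ a program with $\val(\Pi)\equiv\pm\#\varphi\pmod p$, where the sign is known.
\end{lemma}

\begin{proof}
Regard instructions as linear maps on formal sums of lists, with coefficients modulo $p$. Store bits $x_1,\dots,x_k$ as the list $(0,x_1,0,x_2,\dots,0,x_k)$. We give four operations on this encoding.

\emph{A new bit.} Create two more zeros by duplication, and apply (iii) with $s=1$ to the second. This sums over both values of a new first bit. For the very first bit, only one duplication is needed.

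\emph{Conjunction.} One maximum and one minimum give
\[
 (0,x,0,y)\to(0,x,y)\to(0,x\wedge y).
\]

\emph{Negation.} Using (i), and (iii) with $s=2p-2$, perform
\[
 (0,x)\to(0,1,0,x+j)\to\bigl(0,\min(1,\max(0,x+j))\bigr),\qquad 1-p\le j\le p-1.
\]
The $p-1$ negative values of $j$ give $0$, the $p-1$ positive values give $1$, and $j=0$ gives $x$. Modulo $p$, the result is the formal sum $(0,x)-(0,0)-(0,1)=-(0,\bar x)$.

\emph{Duplication of a bit.} Two negations and one minimum give
\[
 (0,x)\to(0,x,x,x)\to(0,\bar x,x,x)\to(0,\bar x,\bar x,x,x)\to(0,\bar x,0,x)\to(0,x,0,x).
\]

Each operation is correct up to a sign that does not depend on the bits. We now use the standard planar crossover~\cite{McColl81}. Let $x\mid y=\overline{x\wedge y}$ and $g=x\mid y$. Since $x\oplus y=(x\mid g)\mid(g\mid y)$, the exclusive or of adjacent bits is available. Adjacent bits can then be exchanged by
\[
 (x,y)\to(x,\,x\oplus y,\,x\oplus y,\,y)\to(y,x).
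\]
A bit $x$ is discarded by computing $x\vee\bar x$ and taking the conjunction with a neighbor.

Create one bit for each variable of $\varphi$, evaluate $\varphi$ using copies and exchanges, and discard the variables. This takes polynomially many operations, each with $O(p)$ instructions. A last maximum leaves the truth value as the only entry.
\end{proof}

\subsection{Simulating a program by a script}

\begin{lemma}\label{lem:compile}
Let $\Pi$ have $L$ instructions, and suppose $K\ge L$. One can construct a script with ideal value $\val(\Pi)$. Its size and construction time are polynomial in $L$, $K$, and $p$.
\end{lemma}

\begin{proof}
All entries arising in $\Pi$ have absolute value at most $B=2pL$. Put $\Gamma=2B$. We consider only runs with all bulk amounts equal to $K$. We represent the list $(v_k)$ by
\begin{equation}\label{eq:offsets}
 h_k=o_k+v_k,\qquad o_1\ge\Gamma,\qquad o_{k+1}-o_k\ge\Gamma,
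\end{equation}
where the integer \emph{offsets} $o_k$ do not depend on the run. An initial insertion of $\Gamma$ establishes~\eqref{eq:offsets}. Insertions can always be absorbed into the offsets, and they never decrease the gaps $o_{k+1}-o_k$. We therefore omit from the formulas the insertions attached to pulls.

To duplicate $v_k$, duplicate wall $k$ and insert $\Gamma$ between the copies. To add $\pm1$ to $v_k$, change $o_k$ by $\mp1$ and insert $1$ on each side of the wall. Instruction (iii) is $\Rand(k,s)$. It affects no other entry, because the new value satisfies $o_k+v_k+j\le o_k+B\le h_{k+1}$.

For the maximum of $v_k$ and $v_{k+1}$, insert less than $K$ between the walls so that the gap becomes a multiple $gK$ of $K$. Apply $\Bulk(k,g)$. Then
\[
 h_{k+1}=o_{k+1}+\max(v_k,v_{k+1}),
\]
and later coordinates are unchanged by~\eqref{eq:offsets}. Delete wall $k$.

For the minimum, insert less than $K$ so that the gap becomes $\Gamma+gK$, and apply $\Bulk(k,g)$. This increases $o_k$ to $o_{k+1}-\Gamma$ without changing any entry. Now apply $\Left(k+1,\Gamma)$. It does not reject, since $h_{k+1}-\Gamma=o_k+v_{k+1}\ge0$. It gives
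\[
 h_k=o_k+\min(v_k,v_{k+1}),
\]
and earlier coordinates are unchanged by~\eqref{eq:offsets}. Delete wall $k+1$.

Each case preserves~\eqref{eq:offsets}. When the program ends, apply $\Left(1,o_1+1)$. This rejects exactly when $v_1<1$, so the ideal value is $\val(\Pi)$.

Finally, let $S$ be the largest offset before an instruction. The instruction uses at most $S/K+1$ bulk pulls, and each inserts $2$. Its other insertions total $O(K+\Gamma\Omega)$. The largest offset afterwards is thus at most
\[
 (1+2/K)\,S+O(K+\Gamma\Omega).
\]
Since $(1+2/K)^L<8$, all offsets are $O(L(K+\Gamma\Omega))$. This bounds every parameter of the script by a polynomial.
\end{proof}

\section{The counting reduction}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:modp}]
Let $\Pi$ be the program of Lemma~\ref{lem:boolean}, and let $L$ be its length. Choose the least $\gamma$ with $K=\lfloor(p^\gamma-1)/4\rfloor\ge\max(L,p)$. Apply Lemma~\ref{lem:compile}, and let $N$ be the number of bulk pulls in the resulting script. The script does not depend on $Q$, so we may now take $Q$ to be the least power of $p$ exceeding $\max(N,2)$. Lemmas~\ref{lem:realize} and~\ref{lem:collapse} give a layout with
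\[
 \Sigma\equiv\val(\Pi)\equiv\pm\#\varphi\pmod p.
\]
Proposition~\ref{prop:projection} appends the final layer and gives $\pt_0(P)\equiv\varepsilon\cdot\#\varphi$, with $\varepsilon$ known and nonzero modulo $p$.

The numbers $L$, $K$, $N$, and $Q$ are polynomial in $|\varphi|$ and $p$. Hence so are the total degree $D$ and the number $n$ of points. Each coordinate has $O(n\log n)$ bits, and Lemma~\ref{lem:orient} gives general position. For fixed $p$, the congruence is a many-one reduction from the $\ModP p$-complete problem of deciding whether $\#\varphi\not\equiv0\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\varphi$ has $s$ variables. Apply Theorem~\ref{thm:modp} with each of the first $s+1$ primes. These primes have polynomial size, and their product exceeds $2^s\ge\#\varphi$. One query to $\pt_0$ for each prime therefore determines $\#\varphi$ by the Chinese remainder theorem. Membership in $\sharpP$ was noted in Section~\ref{sec:prelims}.
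\end{proof}

\section{Pseudo-triangulations that need not be pointed}\label{sec:all}

For $w=1$, the factor $1/(1+az)$ in~\eqref{eq:layer} has terms of positive degree, and the proof of Lemma~\ref{lem:leading} fails. Modulo $3$, the two smallest layers can be used instead.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $w=1$ and $p=3$. By~\eqref{eq:small}, the coefficient of $c^2$ in $G_2$ is $13$. So a layer of size two is a pad, with leading operator $c^2$. The degree-one part of $G_1$ is $3c\equiv0$, and its degree-zero part is $1+2c\ell+2cr$. So a single point has the leading operator
\[
 T=1-c\ell-cr,
\]
of degree $0$ and reach $1$.

Place a single point immediately left of wall $k$, in a nonempty bin. Then $c\ell$ acts trivially on $H$, and $T$ acts as $-\mathsf M_k$. Symmetrically, we obtain $-\mathsf M'_k$. Taking one unit to be one particle, we can thus perform left and right pulls by any prescribed amount, up to a known sign, after a single pad. The proof of Lemma~\ref{lem:compile} now simulates instructions (i) and (ii) and the final test. Bulk pulls are replaced by these exact pulls, so gaps need not be rounded to multiples of $K$. The other insertions are rounded up to even numbers. The offsets grow by $O(\Gamma)$ per instruction.

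In place of instruction (iii), we use a \emph{fork}. Duplicate wall $k$, put a single point between the two copies, and then insert $\Gamma$ between them. This replaces the entry $v$ by the formal sum of pairs
\[
 (v,v)-(v-1,v)-(v,v+1).
\]
A fork changes values by at most $1$, so the bound $B$ remains valid, and~\eqref{eq:offsets} shows that no other entry is affected. Forking a zero and adding $1$ to the first output gives, up to sign, a pair $(\alpha,\beta)$ distributed as
\begin{equation}\label{eq:fork}
 (0,0)-(1,0)+(1,1).
\end{equation}

Instruction (iii) was used in Lemma~\ref{lem:boolean} only for negation and for new bits. For negation, perform
\[
 (0,x)\to(0,\alpha,\beta,x)\to\bigl(0,\ \alpha\wedge(\beta\vee x)\bigr).
\]
By~\eqref{eq:fork}, the result is $(0,0)-(0,x)+(0,1)=(0,\bar x)$.

For a new bit, fork two adjacent zeros to obtain $(\alpha,\beta,\alpha',\beta')$, and compute $\alpha\wedge((\beta\wedge\alpha')\vee\beta')$. This is $1$ for the tuples $(1,1,1,0)$, $(1,1,1,1)$, and $(1,0,1,1)$, whose weights sum to $-1$. The total weight is $1$, so the value $0$ has weight $2\equiv-1\pmod3$. Up to sign, we have summed over both values of the bit.

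The rest of the proof of Lemma~\ref{lem:boolean} is unchanged. We obtain a layout of polynomial size with $\Sigma\equiv\pm\#\varphi\pmod3$. Proposition~\ref{prop:projection} gives $\pt_1(P)\equiv\pm\#\varphi\pmod3$, proving $\ModP3$-completeness.

Valiant and Vazirani~\cite{VV86} give a randomized polynomial-time transformation that preserves unsatisfiability and makes a satisfiable formula uniquely satisfiable with inverse-polynomial probability. A polynomial-time algorithm for $\pt_1$ would distinguish zero solutions from one, and would therefore imply $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\end{document}
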